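\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{\textbf{Theorem A}}
\newtheorem*{thmB}{\textbf{Theorem B}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sg}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\wt}[1]{\| #1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Sa}{\mathcal{S}_{\alpha}}
\newcommand{\Mm}{\mathcal{M}_{\vec{m}}}

\title{Speed exponents of semigroups via distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blachar and Greenfeld that every $\alpha\in[0,1]$ is the speed exponent of a simple random walk on a finitely generated semigroup. For $\alpha>0$ we use the semigroup $\langle x,y\mid xy^jx=x^{\lfloor j^{1/\alpha}\rfloor+2},\ j\ge 1\rangle$, and obtain the stronger conclusion that the speed is comparable to $n^\alpha$ at all times. A variant of the construction recovers their result on arbitrarily slow speed functions.
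\end{abstract}

\maketitle

\section{Introduction}

How far a random walk travels in $n$ steps is one of the basic questions linking probability to the geometry of groups and semigroups. Let $S$ be a semigroup generated by a finite set $T$, and let $|s|$ be the length of a shortest word over $T$ representing $s\in S$. The \textbf{simple random walk} on $S$ is the sequence $R_n=X_1\cdots X_n$, with the $X_i$ independent and uniform in $T$. Its \textbf{speed} is $\E|R_n|$, and its \textbf{speed exponent} is $\limsup_{n\to\infty}\log_n\E|R_n|$.

For symmetric walks on infinite groups, the possible exponents form the interval $[\frac12,1]$. Smaller values are ruled out by Lee--Peres \cite{LP}. Erschler \cite{Erschler} obtained the values $1-2^{-i}$, Amir--Vir\'ag \cite{AV} filled in $[\frac34,1]$, and Brieussel--Zheng \cite{BZ} obtained the whole interval. Blachar--Greenfeld \cite[Theorem A]{BG} then discovered that on semigroups every exponent in $[0,1]$ occurs.

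In their semigroups, the blocks $xy^jx$ are sorted into scales, and a block erases all later blocks of smaller scale. Their proof finds a normal form using Bergman's Diamond Lemma, and estimates the contribution of each scale by two upper bounds and one lower bound. It then sums over the scales, and spaces them so that the exponent $\alpha$ is attained along a sparse sequence of times.\medskip

The purpose of this paper is to give a simpler proof, which also determines the speed up to a constant factor:

\begin{thmA}[{Arbitrary speed exponents}]
For every $\alpha\in[0,1]$ there are a finitely generated semigroup, a simple random walk $\{R_n\}_{n=0}^\infty$ on it, and a constant $K$ such that
$$n^\alpha\le \E|R_n|\le Kn^\alpha\quad\text{for all } n\ge 1.$$
In particular, $\lim_{n\to\infty}\log_n\E|R_n|=\alpha$.
\end{thmA}

The idea is to compress the random word rather than erase parts of it. For $\alpha>0$, we allow a run $y^j$ between two $x$'s to be traded for $\floor{j^{1/\alpha}}$ copies of $x$. A random word of length $n$ has mostly short runs, so apart from its two ends it equals $x^m$ with $m$ of order $n$. The same element can be spelled with a few long runs, using about $m^\alpha$ letters, and a weight preserved by the relations shows that one cannot do better. The lower bound holds for every trajectory, and the upper bound needs only that a geometric random variable has finite moments. No scales, stopping times or uniqueness of normal forms are involved.

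Replacing the weight by a maximum gives a short proof of \cite[Theorem B]{BG} as well:

\begin{thmB}[{Arbitrarily slow speed functions}]
For every $\omega\colon\N\to\mathbb{R}$ tending to infinity, some finitely generated semigroup carries a simple random walk with $\E|R_n|\to\infty$ and $\E|R_n|\le\omega(n)$ for infinitely many $n$.
\end{thmB}

Several ingredients come from earlier work. Encoding countably many elements by words in two letters goes back at least to Evans \cite{Evans}. Distorted elements, with $|g^m|$ comparable to $m^\alpha$, were constructed in groups by Olshanskii \cite{Olshanskii} and in semigroups by Davis \cite{Davis}, by making short code words represent high powers. Thompson \cite{Thompson} used distortion to bound the speed of walks on solvable groups. From \cite{BG} we take the use of the blocks $xy^jx$, the splitting of the random word into independent runs, and, for Theorem B, the idea of absorption along a sparse sequence of scales.

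The embedding theorems of Olshanskii and Davis make no assertion about random walks, and a walk need not stay near a given cyclic subsemigroup. What we add is a presentation that turns \emph{every} word beginning and ending in $x$ into a power of the distorted element $x$. None of the results cited above is used in the proofs.\medskip

\noindent\emph{Structure of the paper.} Section~\ref{sec2} fixes notation. Section~\ref{sec3} defines the semigroups and estimates their word length, and Section~\ref{sec4} deduces Theorem A. Theorem B is proved independently in Section~\ref{sec5}.\medskip

\noindent\emph{Conventions.} As in \cite{BG}, semigroups have an identity, represented by the empty word. Subwords consist of consecutive letters. Constants may depend on $\alpha$.

\section{Preliminaries on words and random walks}\label{sec2}

\subsection{Presentations}
We write $\ell(w)$ for the number of letters of a word $w$ over $\set{x,y}$. In a semigroup given by a presentation, two words represent the same element exactly when they are connected by finitely many moves, each replacing an occurrence of one side of a defining relation by the other side. A function on words that is unchanged by these moves is therefore a function on the semigroup.

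\subsection{Random walks}
Let $X_1,X_2,\dots$ be independent uniform letters in $\set{x,y}$. Almost surely $x$ occurs infinitely often, and cutting after each occurrence gives
\begin{equation}\label{eq:blocks}
X_1X_2X_3\cdots=(y^{J_1}x)(y^{J_2}x)(y^{J_3}x)\cdots.
\end{equation}
The $J_i$ count the tails between successive heads of a fair coin. They are thus independent, with $\Pr(J_i=j)=2^{-j-1}$ for $j\ge0$.

\section{Construction}\label{sec3}

\begin{cons}
Given $\alpha\in(0,1]$, put $p=1/\alpha\ge1$ and
\[
\Sa=\sg{x,y\mid xy^jx=x^{\floor{j^p}+2}\text{ for all } j\ge1}.
\]
A word $w$ with $k\ge0$ occurrences of $x$ is spelled $y^{j_0}xy^{j_1}\cdots xy^{j_k}$ for unique $j_0,\dots,j_k\ge0$. Define its \textbf{weight} by
\[
\wt{w}=k+\sum_{i=0}^k\floor{j_i^p}.
\]
\end{cons}

\begin{prop}\label{prop:weight}
The weight of a word $w$ depends only on the element of $\Sa$ that it represents, and
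\[
\ell(w)\le\wt{w}\le\ell(w)^p.
\]
\end{prop}

\begin{proof}
By definition, $\wt{uxv}=\wt{u}+1+\wt{v}$ for all words $u,v$. Hence
\[
\wt{u\,xy^jx\,v}=\wt{u}+\floor{j^p}+2+\wt{v}=\wt{u\,x^{\floor{j^p}+2}\,v},
\]
which proves the first claim. Since $p\ge1$ and $k,j_0,\dots,j_k$ are nonnegative integers,
\[
k+\sum_i j_i\le \wt{w}\le k^p+\sum_i j_i^p\le\Big(k+\sum_i j_i\Big)^p.
\]
This is the second claim, as $\ell(w)=k+\sum_i j_i$.
\end{proof}

We next spell the powers of $x$ greedily.

\begin{lem}\label{lem:powers}
There is a constant $C$ such that $|x^m|\le Cm^\alpha$ for all $m\ge0$.
\end{lem}

\begin{proof}
For $m\ge3$, let $j=\floor{(m-2)^\alpha}\ge1$ and $r=m-2-\floor{j^p}\ge0$. Then
\[
x^m=xy^jx\cdot x^r\quad\text{in }\Sa.
\]
As $m\to\infty$ we have $j^p/m\to1$, so there is $M\ge2$ such that $r\le m/2$ whenever $m>M$. Choose $C\ge M$ large enough that $3+2^{-\alpha}C\le C$. For $m\le M$, the claim follows from $|x^m|\le m$. For $m>M$, induction on $m$ gives
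\[
|x^m|\le j+2+|x^r|\le 3m^\alpha+C(m/2)^\alpha\le Cm^\alpha.\qedhere
\]
\end{proof}

It follows that the weight determines the word length up to a constant factor:

\begin{cor}\label{cor:length}
Every $s\in\Sa$ satisfies $\wt{s}^\alpha\le|s|\le(C+4)\wt{s}^\alpha$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:weight}, applied to a shortest word for $s$, gives $\wt{s}\le|s|^p$. This is the lower bound.

For the upper bound, take any word for $s$, and use the relations to replace each run of $y$'s between two $x$'s by a power of $x$. We get $s=y^ax^my^b$, where either $m\ge1$ or $m=b=0$. In both cases $\wt{s}=\floor{a^p}+m+\floor{b^p}$. Thus $m\le\wt{s}$, and $a^p\le2\floor{a^p}\le2\wt{s}$ gives $a\le2\wt{s}^\alpha$. Likewise $b\le2\wt{s}^\alpha$. By Lemma~\ref{lem:powers},
\[
|s|\le a+|x^m|+b\le(C+4)\wt{s}^\alpha.\qedhere
\]
\end{proof}

\section{Speed estimates}\label{sec4}

Consider the simple random walk $R_n=X_1\cdots X_n$ on $\Sa$ with $T=\set{x,y}$. It remains to see that its weight grows linearly.

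\begin{prop}\label{prop:linear}
With $J_1,J_2,\dots$ as in \eqref{eq:blocks},
\[
n\le\wt{R_n}\le n+J_1^p+\dots+J_n^p.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:weight}, we may compute $\wt{R_n}$ from the word $X_1\cdots X_n$, and the result is at least $n$. This word is a prefix of $y^{J_1}x\cdots y^{J_n}x$, whose weight is $n+\sum_{i=1}^n\floor{J_i^p}$. Appending a letter to a word never lowers its weight, so the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $\alpha=0$, take $\sg{x\mid x^2=x}$ with $T=\set{x}$, so that $|R_n|=1$ for all $n\ge1$.

For $\alpha\in(0,1]$, take $\Sa$. Corollary~\ref{cor:length} and Proposition~\ref{prop:linear} give
\[
|R_n|\ge\wt{R_n}^\alpha\ge n^\alpha.
\]
Proposition~\ref{prop:linear} also gives $\E\wt{R_n}\le\kappa n$, where $\kappa=1+\sum_{j\ge0}j^p2^{-j-1}<\infty$. By Corollary~\ref{cor:length} and Jensen's inequality for the concave function $t\mapsto t^\alpha$,
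\[
\E|R_n|\le(C+4)\,\E\big[\wt{R_n}^\alpha\big]\le(C+4)\big(\E\wt{R_n}\big)^\alpha\le(C+4)\kappa^\alpha n^\alpha.\qedhere
\]
\end{proof}

\begin{rem}
Individual trajectories escape at the same rate. Indeed, the strong law of large numbers and Proposition~\ref{prop:linear} give $\limsup_n\wt{R_n}/n\le\kappa$ almost surely. So, almost surely, $n^\alpha\le|R_n|\le(C+4)(2\kappa n)^\alpha$ for all large $n$.
\end{rem}

\section{Slow speed functions}\label{sec5}

We turn to Theorem B. Following \cite[Section 6]{BG}, we distinguish run lengths only up to a sparse sequence of scales. Our semigroup retains just the largest scale, so that once again a single invariant controls the word length.

\begin{cons}
Let $\vec m$ be a sequence of integers $0=m_0<m_1<m_2<\cdots$. The \textbf{height} $h(w)$ of a word $w$ is the largest $m_k$ for which $y^{m_k}$ is a subword of $w$. Put
\[
\Mm=\sg{x,y\mid xwx=xy^{h(w)}x\text{ for all words } w}.
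\]
\end{cons}

Since $h(uxv)=\max\set{h(u),h(v)}$ and $h(y^{h(w)})=h(w)$, applying a relation inside a word does not change its height. Thus $h$ is a function on $\Mm$.

\begin{prop}\label{prop:height}
The simple random walk on $\Mm$ with $T=\set{x,y}$ satisfies
\[
\E\, h(R_n)\le\E|R_n|\le\E\, h(R_n)+4.
\]
\end{prop}

\begin{proof}
For the lower bound, apply $h(w)\le\ell(w)$ to a shortest word for $R_n$.

For the upper bound, let $A$ and $B$ be the numbers of $y$'s with which the word $X_1\cdots X_n$ begins and ends. If this word contains at most one $x$, its length is at most $A+B+1$. Otherwise it has the form $y^Axwxy^B$, so $R_n=y^Axy^{h(w)}xy^B$ with $h(w)\le h(R_n)$. In both cases $|R_n|\le h(R_n)+A+B+2$. Finally, $\Pr(A\ge j)\le2^{-j}$ for $j\ge1$, so $\E A\le1$, and similarly $\E B\le1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Start with $m_0=0$. Given $m_k$, choose an integer $n_k>m_k$ with $\omega(n_k)\ge m_k+4$, and set $m_{k+1}=n_k+1$. The $n_k$ are strictly increasing. A word of length $n_k$ cannot contain $y^{m_{k+1}}$, so $h(R_{n_k})\le m_k$. By Proposition~\ref{prop:height},
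\[
\E|R_{n_k}|\le m_k+4\le\omega(n_k)\quad\text{for all } k.
\]
For each fixed $k$, the probability that $X_1\cdots X_n$ contains $y^{m_k}$ tends to $1$. Hence $\liminf_n\E|R_n|\ge m_k$ for every $k$, and $\E|R_n|\to\infty$.
\end{proof}

\begin{rem}
These semigroups also realize the exponent $0$ with unbounded speed. A union bound gives $\Pr(h(R_n)\ge j)\le\min\set{1,n2^{-j}}$, and summing over $j\ge1$ gives $\E\, h(R_n)\le\log_2n+2$. Therefore $\E|R_n|\le\log_2n+6$.
\end{rem}

\end{document}
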